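\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Oh}{\mathcal{O}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{A short proof for the approximation of treedepth by subcubic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Czerwi\'nski, Nadara, and Pilipczuk proved that every graph of treedepth $d$ and treewidth less than $a$ has a subgraph that is a subcubic tree of treedepth at least $cd/a$, where $c=\log_3((1+\sqrt5)/2)\approx 0.438$. We give a short, self-contained proof of this theorem with $c=1/2$. It cuts the graph into two or three connected parts and joins the trees found in them, without vertex rankings or potential functions.

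The same proof shows that every tree of treedepth $d$ has a subcubic subtree of treedepth at least $d/2$. For this statement, we show that the constant $1/2$ is optimal.
\end{abstract}

\section{Introduction}
The \emph{treedepth} $\td(G)$ of a graph $G$ is the number of rounds needed to erase $G$ if in each round one may delete one vertex from every connected component. Three typical reasons for treedepth to be large are large treewidth $\tw(G)$, a deep binary tree, and a long path. Kawarabayashi and Rossman~\cite{KR} proved that, up to a polynomial, there are no others: treedepth $\Omega(k^5\log^2 k)$ forces treewidth at least $k$, a subdivision of a full binary tree of depth $k$, or a path of length $2^k$. Czerwi\'nski, Nadara, and Pilipczuk~\cite{CNP} lowered the threshold to $\Omega(k^3)$ as a consequence of the following theorem, in which \emph{subcubic} means of maximum degree at most $3$, and $\varphi=(1+\sqrt5)/2$.

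\begin{theorem}[\cite{CNP}]\label{thm:cnp}
Every nonempty graph $G$ has a subgraph that is a subcubic tree of treedepth at least
\[ \frac{\td(G)}{\tw(G)+1}\cdot\log_3\varphi. \]
\end{theorem}

Their proof has two stages. A short bramble argument finds a tree of large treedepth in $G$, with no control over its degrees. Most of the work goes into the second stage, which prunes this tree to a subcubic one while keeping a $\log_3\varphi$ fraction of its treedepth. It runs Sch\"affer's vertex ranking algorithm~\cite{Schaffer} on the original and the pruned tree, and compares the two runs through potential functions with bases $\varphi$ and $3$.

This pruning lemma is used, with its original constant, in recent work on linear colorings~\cite{HKMR} and on annotated graphs~\cite{torso}, and we know of no other proof of it or of Theorem~\ref{thm:cnp}. The $\Omega(k^3)$ threshold can also be obtained by combining results on pathwidth by Groenland et al.~\cite{GJNW} and Hatzel et al.~\cite{HJMPUW}. That route, however, produces only paths and subdivided full binary trees, and it does not give Theorem~\ref{thm:cnp}.

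\paragraph*{Our results.}
We give a short proof of the following statement.

\begin{theorem}\label{thm:main}
Every nonempty graph $G$ has a subgraph that is a subcubic tree of treedepth at least
\[ \frac{\td(G)}{\tw(G)+1}\cdot\frac12. \]
\end{theorem}

Since $\varphi^2<3$, we have $\log_3\varphi<1/2$, so Theorem~\ref{thm:main} implies Theorem~\ref{thm:cnp}.

The proof has no pruning stage. A connected graph can be cut into two connected parts whose treedepth is smaller by at most $\tw(G)+1$. We would like to find a subcubic tree in each part and join the two by an edge, which increases their treedepth. The only obstacle is that this edge may create a vertex of degree $4$. We therefore ask the induction for a tree with room for an extra edge at each of \emph{two} prescribed vertices. Maintaining this requirement takes at most two cuts per step, which explains the constant $1/2$.

The cutting step adapts the bramble argument of~\cite[Section~4]{CNP}. An induction with one prescribed vertex is a familiar way to build binary trees out of nested connected subgraphs; see for instance~\cite{GJNW}. What we add is the induction with two prescribed vertices, which replaces the whole analysis of rankings.

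The argument also gives the pruning lemma of~\cite{CNP}, including its algorithmic part, with the best possible constant.

\begin{theorem}\label{thm:trees}
Given a tree $T$, one can find in polynomial time a subcubic subtree of $T$ of treedepth at least $\td(T)/2$. On the other hand, for every $c>1/2$ there is a tree $T$ with no subcubic subtree of treedepth at least $c\cdot\td(T)$.
\end{theorem}

Section~\ref{sec:prelims} collects the standard facts that we use. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main} and of the first part of Theorem~\ref{thm:trees}. The example for the second part, which is not needed elsewhere, is in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:prelims}
Graphs are finite and simple, connected graphs are nonempty, and \emph{disjoint} means vertex-disjoint.

Formally, the empty graph has treedepth $0$, a connected graph $G$ has $\td(G)=1+\min_{v\in V(G)}\td(G-v)$, and the treedepth of any other graph is the largest treedepth of its components. Treedepth does not increase when passing to a subgraph, and $\td(G)\le\td(G-X)+|X|$ for every $X\subseteq V(G)$.

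\begin{lemma}\label{lem:two}
If a connected graph has two disjoint subgraphs of treedepth at least $k$, then its treedepth is more than $k$.
\end{lemma}
\begin{proof}
Deleting a vertex leaves one of the two subgraphs intact.
\end{proof}

A \emph{tree decomposition} of $G$ consists of a tree $T$ and a \emph{bag} $\beta(t)\subseteq V(G)$ for each node $t$ of $T$, such that each edge of $G$ has both ends in some bag, and the nodes whose bags contain any given vertex of $G$ form a nonempty subtree of $T$. We have $\tw(G)<a$ if and only if $G$ has a tree decomposition with all bags of size at most $a$. We need only the classical Helly property of tree decompositions, whose proof we recall.

\begin{lemma}\label{lem:helly}
Let $a$ be a positive integer and let $G$ be a graph that has treewidth less than $a$ or is a tree. If $\mathcal B$ is a family of connected subgraphs of $G$, no two of which are disjoint, then some set of at most $a$ vertices meets every member of $\mathcal B$.
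\end{lemma}
\begin{proof}
Pairwise intersecting subtrees of a tree have a common vertex: root the tree, take the topmost vertex of each subtree, and choose the deepest of these. This settles the case when $G$ is a tree. Otherwise, take a tree decomposition $(T,\beta)$ with bags of size at most $a$. For each $B\in\mathcal B$, the nodes whose bags meet $B$ form a subtree of $T$. These subtrees pairwise intersect, so they have a common node $t$, and $\beta(t)$ is the required set.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
In Lemmas~\ref{lem:cut} and~\ref{lem:main}, $a$ is a positive integer and $G$ is a connected graph that has treewidth less than $a$ or is a tree. This assumption is inherited by connected subgraphs. We start with the cutting step.

\begin{lemma}\label{lem:cut}
If $d\ge0$ and $\td(G)>d+a$, then $G$ has two disjoint connected subgraphs, each of treedepth more than $d$, that together cover $V(G)$.
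\end{lemma}
\begin{proof}
Let $\mathcal B$ consist of all connected subgraphs of $G$ of treedepth more than $d$. For every set $X$ of at most $a$ vertices we have $\td(G-X)>d$, so some component of $G-X$ belongs to $\mathcal B$. By Lemma~\ref{lem:helly}, $\mathcal B$ has two disjoint members. As $G$ is connected, whenever they do not cover $V(G)$ we can extend one of them by an edge to an uncovered vertex. Repeating this gives the required subgraphs.
\end{proof}

\begin{definition}
Let $v_1,\ldots,v_m$ be vertices, not necessarily distinct. A \emph{$(v_1,\ldots,v_m)$-tree} is a tree that contains these vertices and is subcubic even after attaching $m$ new leaves, the $i$-th one to $v_i$.
\end{definition}

Thus each entry of the list reserves room for one future edge. Observe that
\begin{equation}\label{eq:three}
\text{every connected graph contains an $(r,s,x)$-tree for any choice of its vertices $r,s,x$.}
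\end{equation}
Indeed, take a minimal tree containing $r$, $s$, and $x$. All its leaves are among these vertices. After attaching the three new leaves we therefore get a tree with exactly three leaves, and such a tree is subcubic.

\begin{lemma}\label{lem:main}
If $k\ge0$ is an integer and $\td(G)>2ka$, then for all $r,s\in V(G)$ the graph $G$ contains an $(r,s)$-tree of treedepth more than $k$.
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=0$, take a path from $r$ to $s$ (a single vertex if $r=s$).

Let $k\ge1$. By Lemma~\ref{lem:cut}, cut $G$ into connected subgraphs $G_1$ and $G_2$ of treedepth more than $(2k-1)a$, named so that $r\in V(G_1)$. Since $G$ is connected, it has an edge $xy$ with $x\in V(G_1)$ and $y\in V(G_2)$.

\paragraph*{Case 1: $s\in V(G_2)$.}
By induction, there are an $(r,x)$-tree $H_1$ in $G_1$ and a $(y,s)$-tree $H_2$ in $G_2$, both of treedepth at least $k$. Let $H$ consist of $H_1$, $H_2$, and the edge $xy$.

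\paragraph*{Case 2: $s\in V(G_1)$.}
By Lemma~\ref{lem:cut}, cut $G_2$ into connected subgraphs $G_3$ and $G_4$ of treedepth more than $2(k-1)a$, named so that $y\in V(G_3)$. Since $G_2$ is connected, it has an edge $uv$ with $u\in V(G_3)$ and $v\in V(G_4)$. By induction, there are a $(y,u)$-tree $H_3$ in $G_3$ and a $(v,v)$-tree $H_4$ in $G_4$, both of treedepth at least $k$. By~\eqref{eq:three}, there is an $(r,s,x)$-tree $H_1$ in $G_1$. Let $H$ consist of $H_1$, $H_3$, $H_4$, and the edges $xy$ and $uv$.

\medskip
In both cases $H$ is a tree. Each end of each added edge uses the room reserved for it, and the reservations for $r$ and $s$ remain unused. Hence $H$ is an $(r,s)$-tree. It contains two disjoint subgraphs of treedepth at least $k$, so $\td(H)>k$ by Lemma~\ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be any nonempty graph, and put $a=\tw(G)+1$ and $k=\lceil \td(G)/(2a)\rceil-1$. Then $k\ge0$ and $\td(G)>2ka$. Lemma~\ref{lem:main}, applied to a component of $G$ of largest treedepth and any of its vertices $r,s$, gives a subcubic tree of treedepth at least $k+1\ge \td(G)/(2a)$.
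\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:trees}]
Apply Lemma~\ref{lem:main} to $T$ with $a=1$ and $k=\lceil\td(T)/2\rceil-1$. It remains to carry out its proof in polynomial time. The treedepth of a tree can be computed in linear time~\cite{Schaffer}. In a tree, the two subgraphs of Lemma~\ref{lem:cut} arise by deleting one edge, so we find them by trying all edges. Finally, each call with $k\ge1$ makes two recursive calls on disjoint subtrees, so there are fewer than $2|V(T)|$ calls in total.
\end{proof}

\section{An example of a tree whose subcubic subtrees lose half of the treedepth}\label{sec:ex}
We define two sequences of rooted trees. Each of $T_0,T_1,F_0,F_1$ is a single vertex. For $n\ge2$, the tree $T_n$ has a new root adjacent to the roots of one copy of $T_{n-1}$ and two copies of $T_{n-2}$. The Fibonacci tree $F_n$ has a new root adjacent to the roots of one copy of $F_{n-1}$ and one copy of $F_{n-2}$.

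\begin{lemma}\label{lem:ex:td}
For every $n\ge0$ we have $\td(T_n)\ge n$.
\end{lemma}
\begin{proof}
This is clear for $n\le1$. For $n\ge2$, by induction and Lemma~\ref{lem:two}, the root and the two copies of $T_{n-2}$ form a tree of treedepth at least $n-1$. This tree is disjoint from the copy of $T_{n-1}$, and we apply Lemma~\ref{lem:two} again.
\end{proof}

\begin{lemma}\label{lem:ex:sub}
Every subcubic subtree $H$ of $T_n$ satisfies $\td(H)\le1+\td(F_n)$.
\end{lemma}
\begin{proof}
Root every subtree at its topmost vertex, and write $A\preceq B$ if $A$ embeds into $B$ as a subgraph with the root mapped to the root. We have $F_{n-1}\preceq F_n$ for all $n\ge1$: this is trivial for $n\le2$, and for $n\ge3$ it follows from $F_{n-2}\preceq F_{n-1}$ and $F_{n-3}\preceq F_{n-2}$.

Call a rooted tree \emph{binary} if every vertex has at most two children. Deleting the root of $H$ leaves only binary components, so it is enough to show that $S\preceq F_n$ for every binary subtree $S$ of $T_n$. We use induction on $n$, the cases $n\le1$ being trivial. If $S$ avoids the root of $T_n$, then it lies in a copy of $T_{n-1}$ or $T_{n-2}$, so $S\preceq F_{n-1}\preceq F_n$. Otherwise $S$ enters at most two of the three copies, and at most one of these is the copy of $T_{n-1}$. By induction and $F_{n-2}\preceq F_{n-1}$, the branches of $S$ embed, root to root, into distinct branches of $F_n$. Hence $S\preceq F_n$.
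\end{proof}

\begin{lemma}\label{lem:ex:fib}
For every $m\ge0$ we have $\td(F_{2m+1})\le m+\lceil\log_2(m+2)\rceil$.
\end{lemma}
\begin{proof}
Let $F_{n,\ell}$ be $F_n$ with a pendant path of $\ell$ new vertices attached to the root. For $n\ge3$, delete from $F_{n,\ell}$ the root of the copy of $F_{n-1}$. The remaining components are isomorphic to $F_{n-2}$, $F_{n-3}$, and $F_{n-2,\ell+1}$, and the last of these contains a copy of each of the other two. Thus $\td(F_{n,\ell})\le1+\td(F_{n-2,\ell+1})$. Iterating gives $\td(F_{2m+1})\le m+\td(F_{1,m})$. The tree $F_{1,m}$ is a path on $m+1$ vertices, and repeatedly deleting middle vertices erases it in $\lceil\log_2(m+2)\rceil$ rounds.
\end{proof}

By Lemmas~\ref{lem:ex:td}--\ref{lem:ex:fib}, the tree $T_{2m+1}$ has treedepth at least $2m+1$, while all its subcubic subtrees have treedepth at most $m+\Oh(\log m)$. Taking $m$ large proves the second part of Theorem~\ref{thm:trees}.

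\section{Conclusions}
Reserving room for two edges lets us build a subcubic tree of large treedepth directly, and for trees this gives the optimal constant. The example of Section~\ref{sec:ex} does not show that the constant in Theorem~\ref{thm:main} is optimal, since for a tree with at least one edge that theorem guarantees only a quarter of the treedepth. We leave open whether the constant $1/2$ can be increased there.

\end{document}
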